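# Gauge Field Backgrounds in the Hot Electroweak Potential to All Orders in the Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop potential of the hot electroweak theory is analysed in a general gauge field background, with no ansatz for correlators and no expansion in the field strength. The normalized heat trace $u$ of the gauge boson and the mean Wilson loop $w$ are shown to obey $u^3w\ge1$. Every background therefore lowers the potential, and the spin interaction always overcomes the mass generated by confinement. Two-sided bounds locate the onset of a condensate without adjustable parameters. A prescribed background moves the end of the first-order line to larger Higgs mass and cannot by itself produce the crossover.

## 1 Introduction

Near the electroweak transition, the static properties of the plasma are governed by the three-dimensional SU(2) theory [1]

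$$L=\tfrac14F^a_{ij}F^a_{ij}+(D_i\phi)^\dagger D_i\phi+m_3^2\,\phi^\dagger\phi+\lambda_3(\phi^\dagger\phi)^2 .\tag{1}$$

I write $g$ for its gauge coupling, $x=\lambda_3/g^2$ and $y=m_3^2/g^4$. On the lattice the first-order line ends near $x=0.1$ [2]. Perturbation theory has been carried to three loops and follows the data up to $x\approx0.04$–$0.05$. Its next order is sensitive to confinement [3].

Huber and Schmidt [4], building on work with Laser and Reuter [5], describe the missing physics by a confining gauge field background. At order $F^2$, with an assumed correlator, they find that the background lowers the one-loop potential and can destabilize $F^2=0$. Beyond this order they treat two effects separately. The spin interaction gives the gauge boson a negative squared mass, and the area law gives it a positive one. With adjusted parameters, the two combine into a potential that is real down to zero Higgs field and shows a crossover.

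Whether a background can remove its own tachyon is an old question. The constant field of Savvidy [6] has the Nielsen–Olesen mode [7,8], and inhomogeneous arrangements of flux were proposed as a cure [9]. Negative modes are also known for constant nonabelian fields [10] and for particular vortices [11]. Stern [12] showed that energy-minimizing solutions of the Yang–Mills equations on three-manifolds of nonnegative Ricci curvature have covariantly constant, commuting curvature. A stochastic vacuum, however, is neither homogeneous nor a solution, and I know of no earlier result for the gauge boson determinant that covers it.

The following results are derived here. Throughout, $m=g\varphi/2$ is the gauge boson mass in the Higgs background $\varphi^2=2\phi^\dagger\phi$.

i) The gauge boson heat trace and the mean Wilson loop obey $u^3w\ge1$, eq. (12). A confinement mass $M$ thus forces a tachyon for all $m^2<M^2/3$.

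ii) Every smooth periodic background with $F\ne0$ has a negative mode at $m=0$, for every value of the gauge parameter, eq. (13).

iii) To all orders in $F$, the one-loop background contribution is negative, increasing and concave in $\varphi^2$, eq. (16). A lower bound, eq. (18), is within a factor $24/23$ of the exact result for weak constant fields.

iv) Minimization over all backgrounds that satisfy a pointwise stability condition gives a potential with no free parameter, eq. (23). It has a condensate for $m<23g^2/24\pi$ and none for $m>4g^2/3\pi$. Its transition is of first order for every $x$.

The sign found in refs. [4,5] thus becomes a general theorem, while their mechanism of infrared stabilization is excluded. All statements concern the one-loop functional of those papers, not the full theory (1).

## 2 The Potential in a General Background

Let $D_i$ be the adjoint covariant derivative and $\Pi_i=-iD_i$. In the Feynman background gauge the gauge boson operator is $H+m^2$, where

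$$H_{ij}=\Pi^2\delta_{ij}+Y_{ij},\qquad Y_{ij}=2[\Pi_i,\Pi_j].\tag{2}$$

At each point the spin term $Y$ is a real symmetric $9\times9$ matrix. It vanishes for $i=j$, and

$${\rm tr}\,Y^2=8g^2F^2,\qquad F^2\equiv F^a_{ij}F^a_{ij}.$$

The background is any smooth periodic field, with arbitrarily large period, or any ensemble of such fields. Nonperiodic ensembles are included at the end of Section 3. The trace per unit volume is

$$\tau(X)=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,{\rm Tr}\,X_k .$$

Here $X_k$ acts on periodic functions, with $\Pi$ replaced by $\Pi+k$, and BZ is the Brillouin zone. Brackets $\langle\dots\rangle$ denote the space and ensemble average.

As an auxiliary object I use the Dirac operator $Q=\sigma_i\Pi_i$. With $\kappa(t)=(4\pi t)^{-3/2}$, define

$$w(t)=\frac{\tau(e^{-t\Pi^2})}{3\kappa},\qquad s(t)=\frac{\tau(e^{-tQ^2})}{6\kappa},\qquad u(t)=\frac{\tau(e^{-tH})}{9\kappa}.\tag{3}$$

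All three equal 1 when $F=0$.

By the Feynman–Kac formula [13], $e^{-t\Pi^2}({\bf x},{\bf x})/\kappa$ is the average of the parallel transporter over closed worldlines of proper time $t$. Hence $w$ is the mean adjoint Wilson loop. Transporters are unitary, so as color matrices

$$0\le e^{-t\Pi^2}({\bf x},{\bf x})\le\kappa(t),\qquad\text{and therefore}\quad 0<w\le1 .\tag{4}$$

The one-loop term in eq. (4) of ref. [4] is $\frac12\tau\ln(H+m^2)-\tau\ln(\Pi^2+m^2)$. Separating off its value at $F=0$ and adding the tree terms gives

$$V=2yg^2m^2+\frac{4x}{g^2}m^4-c\,m^3+\tfrac14\langle F^2\rangle+\Delta V(m^2),\tag{5}$$

$$\Delta V(m^2)=-\frac32\int_0^\infty\frac{dt}{t}\,\kappa(t)\,e^{-m^2t}\rho(t),\qquad \rho=3u-2w-1 .\tag{6}$$

Gauge bosons and ghosts give $c=1/4\pi$. Adding the three Goldstone loops of mass $m$, with their coupling to the background neglected, gives $c=1/2\pi$. This reproduces the usual term $-g^3\varphi^3/16\pi$. The value of $c$ matters only for the numbers in Section 5.

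If $H+m^2$ has negative spectrum, the integral (6) diverges at large $t$ and the logarithm becomes complex.

## 3 Instability at $F^2\neq0$

The idea is that a spin-½ particle keeps its low-lying states in every background. A gauge boson can be built from these states, and it feels a stronger spin force.

**a) Spin ½**

The tool needed is

$$s(t)\ge1 .\tag{7}$$

This is a bound of Vafa–Witten type [14], and a form of the paramagnetism discussed in refs. [15,16]. I do not count it among the results of this paper, but I derive it because the constant matters. The derivation combines the invariance of the Chern character, in the form of refs. [17,18], with the standard Hölder estimate for it [19].

For $z>0$ let $R=(Q^2+z)^{-1}$ and

$$I(z)=\epsilon_{ijl}\,\tau(R\sigma_iR\sigma_jR\sigma_l).$$

At fixed $k$, $QR$ is bounded and $R$ lies in every Schatten class of index greater than $3/2$. Any product with three factors $R$ is therefore trace class, which justifies the steps below.

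Replace the gauge potential $A$ by $\alpha A$, with $0\le\alpha\le1$. Then $\Phi=\partial_\alpha Q$ is a bounded multiplication operator. With $\partial_i=\partial/\partial k_i$ one has

$$\partial_\alpha R=-R\{Q,\Phi\}R,\qquad \partial_iR=-R\{Q,\sigma_i\}R .$$

Cyclicity of the trace gives

$$\partial_\alpha I=-3\,\tau(\Phi\{Q,X\}),\qquad X=\epsilon_{ijl}R\sigma_iR\sigma_jR\sigma_lR .$$

Since $Q$ commutes with $R$, it can be moved through $X$ one Pauli matrix at a time:

$$\begin{aligned}\{Q,X\}&=\epsilon_{ijl}\big[-(\partial_iR)\sigma_jR\sigma_lR+R\sigma_i(\partial_jR)\sigma_lR-R\sigma_iR\sigma_j(\partial_lR)\big]\\&=-\epsilon_{ijl}\,\partial_i(R\sigma_jR\sigma_lR).\end{aligned}$$

The function ${\rm Tr}(\Phi R\sigma_jR\sigma_lR)$ is periodic in $k$. Indeed, a shift by a reciprocal vector $K$ conjugates $R$ with $e^{iK\cdot{\bf x}}$, which commutes with $\Phi$ and $\sigma_j$. The integral of its derivative over the zone vanishes, so $I$ has its free value,

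$$I(z)=36i\int\frac{d^3p}{(2\pi)^3}\frac1{(p^2+z)^3}=18i\int_0^\infty dt\,t^2\kappa(t)\,e^{-zt}.$$

Inverting the Laplace transform gives a sum rule valid in every background:

$$\epsilon_{ijl}\int_{t_1+t_2+t_3=t,\ t_n\ge0}dt_1dt_2\;\tau\big(e^{-t_1Q^2}\sigma_ie^{-t_2Q^2}\sigma_je^{-t_3Q^2}\sigma_l\big)=18i\,t^2\kappa(t).\tag{8}$$

Hölder's inequality for traces [20], with exponents $t/t_n$, bounds the modulus of each of the six terms by $\tau(e^{-tQ^2})=6\kappa s$. The integration region has area $t^2/2$. Hence $18t^2\kappa\le18t^2\kappa s$, which is (7).

**b) Spin 1**

Map a spinor $\psi$ to the vector-spinor

$$(W\psi)_i=\sigma_i\psi/\sqrt3 .$$

For instantons this is the familiar map from fermionic to bosonic zero modes [21]. Here it is used off shell and in three dimensions.

Let $H$ act trivially on the spinor index. Clearly $W^\dagger W=1$, and

$$W^\dagger HW=\Pi^2+\tfrac23\sigma_i\sigma_j[\Pi_i,\Pi_j],\qquad Q^2=\Pi^2+\tfrac12\sigma_i\sigma_j[\Pi_i,\Pi_j].$$

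Eliminating the commutator gives the central identity

$$Q^2=\tfrac34\,W^\dagger HW+\tfrac14\,\Pi^2 .\tag{9}$$

At fixed $k$, let $\psi_n$ be an orthonormal eigenbasis of $Q^2$, with eigenvalues $q_n$. Take the expectation value of (9) in $\psi_n$ and apply Jensen's inequality to both terms:

$$e^{-tq_n}\le\big(W\psi_n,e^{-tH}W\psi_n\big)^{3/4}\big(\psi_n,e^{-t\Pi^2}\psi_n\big)^{1/4}.\tag{10}$$

Since ${\rm tr}\,\sigma_i\sigma_j=2\delta_{ij}$,

$$\sum_n\big(W\psi_n,e^{-tH}W\psi_n\big)=\tfrac23{\rm Tr}\,e^{-tH},\qquad\sum_n\big(\psi_n,e^{-t\Pi^2}\psi_n\big)=2\,{\rm Tr}\,e^{-t\Pi^2},\tag{11}$$

where the traces on the right carry no spinor index.

Now sum (10) over $n$, integrate over $k$, and use Hölder's inequality with exponents $4/3$ and $4$. This gives $6\kappa s\le(6\kappa u)^{3/4}(6\kappa w)^{1/4}$. Together with (7),

$$\boxed{\,u(t)^3\,w(t)\ \ge\ 1\quad\text{for all }t>0.\,}\tag{12}$$

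One more application of Hölder's inequality shows that (12) also holds when $u$ and $w$ are ensemble averages. I use the same letters for these.

Suppose that confinement gives a spinless particle a mass $M$, in the sense that $w(t)\le Ce^{-M^2t}$. Then

$$u(t)\ge C^{-1/3}e^{M^2t/3},$$

and (6) diverges for every $m^2<M^2/3$. Strengthening the area law therefore only raises this lower bound on the instability. At $m=0$, any decay of $w$ as fast as $t^{-9/2}$ already makes (6) diverge.

**c) The negative mode**

For a single periodic field no assumption on $w$ is needed.

The solutions of $D_i\chi=0$ on $\mathbb R^3$ span, at each point, a color subspace of constant dimension $n_0$. If $F\not\equiv0$, then $n_0<3$. The projector onto this subspace is periodic and commutes with $D_i$.

On the subspace the operators are gauge equivalent to the free ones, so it contributes exactly $n_0/3$ to $s$. By (7), its orthogonal complement contributes at least $1-n_0/3>0$ for all $t$. Hence $Q^2$ has no gap on the complement. The lowest Bloch eigenvalue is continuous on the compact zone, so the complement contains a Bloch wave $\psi\ne0$ with $Q\psi=0$.

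Let $\lambda$ be the bottom of the spectrum of $\Pi^2$ on the complement. It is attained at some $k$. It is positive, because a zero mode of $\Pi^2$ would solve $D_i\chi=0$.

The two spinor components $a^{(\beta)}_i=(\sigma_i\psi)_\beta$ are vector fields. They satisfy $D_ia^{(\beta)}_i=0$, and (9) gives

$$\sum_\beta\big(a^{(\beta)},Ha^{(\beta)}\big)=-(\psi,\Pi^2\psi)\le-\lambda\|\psi\|^2,\qquad\sum_\beta\|a^{(\beta)}\|^2=3\|\psi\|^2 .$$

At least one of them has Rayleigh quotient at most $-\lambda/3$. Therefore

$$\inf{\rm spec}\,H\le-\lambda/3<0\qquad\text{whenever }F\not\equiv0.\tag{13}$$

The trial field is covariantly transverse, so the gauge-fixing term does not act on it. The bound thus holds for every gauge parameter. No periodic arrangement of flux tubes, domains or smooth monopoles avoids it.

**d) Nonperiodic ensembles**

Inequality (12) does not involve the period, so it survives any infinite-volume limit in which $u$ and $w$ converge. In particular, it holds for every translation-invariant ensemble of smooth fields on $\mathbb R^3$ with uniformly bounded field strength.

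To see this, take a smooth zigzag function $\zeta$ of period $2\ell$ with $|\zeta'|\le1$, and with $\zeta'=\pm1$ except within unit distance of its turning points. Pull the field back under $x_i\mapsto\zeta(x_i)$. The new field is periodic and obeys the same bound on $\|Y\|$. Away from the turning planes it is a translate or mirror image of the old one.

By the Feynman–Kac formula, the diagonal heat kernels are bounded by $\kappa\,e^{t\sup\|Y\|}$. Their traces differ from the original ones by terms that are Gaussian small in the distance to these planes. Hence $u$ and $w$ converge to their original values as $\ell\to\infty$.

## 4 The Nonperturbative Part of the Potential

**a) Upper bound**

Convexity gives $w^{-1/3}\ge1+(1-w)/3$. From (12) and (4) it follows that

$$\rho\ \ge\ 3w^{-1/3}-2w-1\ \ge\ 3(1-w)\ \ge\ 0 .\tag{14}$$

Dropping the spin term means setting $u=w$ in (6). This defines the pure area-law contribution $\Delta V^{\rm area}\ge0$, the analogue of case b) in Section 4 of ref. [4]. Then (14) implies

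$$\Delta V\le-3\,\Delta V^{\rm area}\le0 .\tag{15}$$

The spin interaction, including its interference with the orbital motion, thus outweighs the area-law term at least four times.

Moreover, $-\Delta V$ is the Laplace transform of a nonnegative function. Inside the domain of convergence,

$$(-1)^n\frac{d^n\Delta V}{d(m^2)^n}\le0,\qquad n=0,1,2,\dots\tag{16}$$

So a given background lowers the potential most at small Higgs field, and it makes the potential more concave in $\varphi^2$.

**b) Lower bound**

The Golden–Thompson inequality [20] gives $\tau(e^{-tH})\le\tau(e^{-t\Pi^2}e^{-tY})$. Write

$$e^{-tY}=1-tY+E(tY),\qquad E(v)=e^{-v}-1+v\ge0 .$$

The linear term drops out in the trace over the vector index. The matrix $E(tY)$ is nonnegative, so (4) applies to it and gives $9u\le9w+\langle{\rm tr}\,E(tY)\rangle$. Using $w\le1$,

$$\rho\le\tfrac13\langle{\rm tr}\,E(tY)\rangle .\tag{17}$$

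In particular $\rho=O(t^2)$ for bounded $Y$, and (6) is ultraviolet finite.

Assume now that $m>0$ and $Y({\bf x})\ge-m^2$ everywhere. The $t$ integral of (17) then converges. With $\Gamma(-\frac32)=\frac43\sqrt\pi$ and ${\rm tr}\,Y=0$, it gives

$$\Delta V\ \ge\ -\frac1{12\pi}\Big\langle{\rm tr}\big[(m^2+Y)^{3/2}-m^3\big]\Big\rangle\ \ge\ -\frac{\langle{\rm tr}\,Y^2\rangle}{24\pi m}.\tag{18}$$

The last step uses the following inequality, with $v\ge-1$ and $q=\sqrt{1+v}$:

$$(1+v)^{3/2}-1-\tfrac32v=(q-1)^2\big(q+\tfrac12\big)\le\tfrac12(q-1)^2(q+1)^2=\tfrac12v^2 .$$

**c) Constant field**

Take $gF^3_{12}=b$. This field is periodic up to a gauge transformation on a cell with flux $4\pi$. SU(2) bundles over the three-torus are trivial, so it can be made strictly periodic.

Summing over Landau levels gives, with $\xi=bt$,

$$\rho=\frac23\Big[4\xi\sinh\xi+\frac{\xi}{\sinh\xi}-1\Big]\ \ge\ \frac{23}9\,\xi^2 ,$$

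where I used $\sinh\xi\ge\xi$ and $\xi/\sinh\xi\ge1-\xi^2/6$. Therefore

$$\Delta V\le-\frac{23\,b^2}{48\pi m},\tag{19}$$

with equality at order $b^2$. This order agrees with eq. (5) of ref. [4] at infinite correlation length. At the same order, the middle expression in (18) is $-24b^2/48\pi m$, so that bound loses only the factor $24/23$.

## 5 Evaluation and Discussion

**a) A prescribed background**

By Section 3, a confining background gives no real potential near $\varphi=0$. One can restore reality by adding a separate magnetic mass $\mu$, as in the gap-equation approach [22]. Replace $m^2$ by $m^2+\mu^2$ in the loop terms of (5), with $\mu^2$ inside the domain of convergence of (6).

Since $\Delta V$ increases with $m^2$, the background can only move the global minimum towards smaller $\varphi$ at given $y$. It therefore cannot raise the critical value of $y$. This is the direction of the shift of $T_c$ argued for in ref. [4], now established to all orders.

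The parameter $y$ multiplies a term linear in $m^2$. The minimum therefore moves without a jump exactly when $V$ is convex in $m^2$. Now

$$\frac{d^2V}{d(m^2)^2}=\frac{8x}{g^2}-\frac{3c}{4\sqrt{m^2+\mu^2}}+\Delta V''(m^2+\mu^2),$$

and by (16) this expression increases with $m$. Convexity is thus decided at $m=0$, and the first-order line ends at

$$x_c=\frac{3c\,g^2}{32\mu}+\frac{g^2}8\,\big|\Delta V''(\mu^2)\big| .\tag{20}$$

The first term is the value without a background. The endpoint is finite only because of $\mu$, and every background moves it to larger $x$.

Optimizing the background over a fixed family does not restore convexity. An infimum of increasing concave functions is again increasing and concave. This applies on any interval of $m^2$ where (6) converges for the whole family. It includes the neighbourhood of a nondegenerate minimum with respect to the condensate and the correlation length.

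**b) A potential without parameters**

Alternatively, one can let the admissible backgrounds depend on $\varphi$. Let $\mathcal C_m$ be the set of all smooth periodic fields with $Y({\bf x})\ge-m^2$ everywhere. This condition is sufficient for the absence of tachyons, though not necessary. Define

$$U(m)=\inf_{\mathcal C_m}\Big\{\tfrac14\langle F^2\rangle+\Delta V(m^2)\Big\}.\tag{21}$$

Ensembles of such fields give the same infimum.

Rescaling lengths by $m$ maps $\mathcal C_m$ onto $\mathcal C_1$. Since $\frac14F^2={\rm tr}\,Y^2/32g^2$,

$$U(m)=-m^3f(m/g^2),\qquad f(r)=\sup_{\mathcal C_1}\Big\{-\Delta V(1)-\frac r{32}\langle{\rm tr}\,Y^2\rangle\Big\}.\tag{22}$$

As a supremum of nonincreasing affine functions, $f$ is convex and nonincreasing. The zero field shows that $f\ge0$.

For an upper bound, take the expectation value of $Y$ in a circular polarization in the $(i,j)$ plane. This is a color matrix with eigenvalues $0$ and $\pm2g|F_{ij}|$. In $\mathcal C_1$ one therefore has $g|F_{ij}|\le\frac12$ for each pair $i,j$, and so ${\rm tr}\,Y^2\le12$. Insert this and (18) into (22).

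For a lower bound, use the constant field with $b=\frac12$, which has ${\rm tr}\,Y^2=4$, together with (19). Writing $(v)_+=\max(v,0)$, the two bounds are

$$\boxed{\ \frac18\Big(\frac{23}{24\pi}-r\Big)_+\ \le\ f(r)\ \le\ \frac38\Big(\frac4{3\pi}-r\Big)_+ .\ }\tag{23}$$

There is thus a single threshold $m_*$. Below it $F^2=0$ is no longer the minimum, and above it $U$ vanishes identically. It satisfies

$$0.305\,g^2\simeq\frac{23g^2}{24\pi}\ \le\ m_*\ \le\ \frac{4g^2}{3\pi}\simeq0.424\,g^2 .\tag{24}$$

The left end is the known zero of the one-loop coefficient of $F^2$ [5]. The right end shows that no field in $\mathcal C_m$ condenses much earlier, whatever its shape, color structure or correlation length.

To find the transition, set $g^2=1$ and write

$$V=m^2\,[\,2y-G(m)\,],\qquad G(m)=m\,[c+f(m)]-4xm^2 .$$

The function $G$ is continuous, tends to zero as $m\to0$, is positive for small $m$, and tends to $-\infty$ for large $m$. It therefore has a positive maximum at some $m>0$. At $y_c=\frac12\max G$, this point is degenerate with $m=0$. **The transition is of first order for every $x>0$.**

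Now take $c=1/2\pi$. Without a background, $G$ has its maximum $c^2/16x$ at $m_c=1/16\pi x$. This gives the leading perturbative value $y_c=1/128\pi^2x$. Two regimes follow from (23).

i) Let $x<1/32$. For $m<4/3\pi$ one has

$$G\le2cm-\big(4x+\tfrac38\big)m^2\le\frac{c^2}{4x+\frac38}<\frac{c^2}{16x}.$$

For larger $m$, which includes $m_c$, $f$ vanishes. Hence $y_c$ and the jump of $\varphi$ are exactly the same as without a background.

ii) Let $x>3/46$. Then $m_c<23/24\pi$, so $f(m_c)>0$ and $y_c$ is strictly larger than without a background. The shift is opposite to that in a), because the admissible fields disappear as $\varphi\to0$.

The background thus begins to affect the transition between $x\simeq0.031$ and $x\simeq0.065$. This is a criterion, free of adjusted parameters, of the kind sought in ref. [4]. The interval contains the values at which the three-loop results leave the lattice data [3]. That agreement is only indicative, since (5) omits higher loops and the coupling of the scalars to the background.

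Some questions remain open. I have not shown that the exponent 3 in (12) is optimal. The interval (24) is not closed to a point, and (23) does not cover tachyon-free fields outside $\mathcal C_m$. None of the results locates the endpoint of the full theory.

They do restrict how that endpoint can arise. By (12), an area law and a finite one-loop potential at $\varphi=0$ cannot come from the same ensemble of gauge fields. The mass that stabilizes the hot phase must come from effects outside the background determinant, such as the self-interaction of the fluctuations.
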